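\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\renewcommand\P{\mathbb{P}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hg{\operatorname{Hg}}
\newcommand\rk{\operatorname{rk}}

\begin{document}
\title{Maximal Picard number, complex multiplication and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beauville determined when a product of two curves has Picard number $\rho=h^{1,1}$. We prove that his condition is necessary for every variety of Albanese dimension at least $2$, and we give a necessary and sufficient condition for every diagonal quotient of a product of two curves. This yields a smooth sextic surface with $\rho=h^{1,1}$ other than the Fermat sextic. In the opposite direction, we construct simply connected rigid surfaces of general type with $\rho/h^{1,1}$ arbitrarily small.
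\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety is \emph{$\rho$-maximal} if its Picard number $\rho$ is equal to $h^{1,1}$. In \cite{B} Beauville shows that a product of curves $C\times C'$ of positive genus is $\rho$-maximal exactly when $JC\times JC'$ is isogenous to a power of an elliptic curve with complex multiplication (CM). He applies this to the Fermat sextic curve and surface, and treats one further quotient $(C\times C)/\Gamma$, without a general statement. He also notes that a ball quotient of Livn\'e seemed to be the only surface known to have no $\rho$-maximal deformation.

More $\rho$-maximal surfaces have been found since \cite{AS,BL}, and the Picard number $43$, out of a possible $45$, has been reached by a smooth quintic \cite{YZ}. By \cite{CO}, only finitely many curves of a given genus $g\geq 1000$ have a CM Jacobian.

In this note we extend Beauville's criterion in two ways. First, the product structure is not needed: \emph{if a $\rho$-maximal variety has Albanese image of dimension $\geq2$, its Albanese variety is isogenous to a power of a CM elliptic curve} (Proposition \ref{alb}). Second, we decide when a diagonal quotient $(C\times C')/G$ is $\rho$-maximal, for any finite group $G$ (Proposition \ref{quot}). It follows that in degree $d\geq5$ a smooth surface $f(x,y)=g(z,w)$ can be $\rho$-maximal only if $d=6$, and we find a second example in that degree (\S\ref{hyp}).

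Quotients of products also give a strong form of Livn\'e's example: \emph{for every $\varepsilon>0$ there is a simply connected surface of general type all of whose deformations satisfy $\rho<\varepsilon\,h^{1,1}$} (Proposition \ref{rigid}). These surfaces are in fact rigid. The existence of simply connected rigid surfaces of general type was asked about in \cite{BC}.

We do not settle whether the genus of the curves $C$ with $C\times C$ $\rho$-maximal is bounded, nor whether a smooth quintic can be $\rho$-maximal.

\section{Generalities}

Let $V$ be a polarizable rational Hodge structure. We denote by $J$ its Weil operator, equal to $i^{p-q}$ on $V^{p,q}$. The group $\Aut(\C)$ acts on $V_\C=V\otimes\C$, and we put $J^\sigma:=\sigma J\sigma^{-1}$ for $\sigma\in\Aut(\C)$. The operators $J^\sigma$ are $\C$-linear. They preserve polarizations and commute with morphisms of Hodge structures.

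On $H^2(X,\C)$ the eigenspaces of $J$ are $H^{1,1}$ and $H^{2,0}\oplus H^{0,2}$. So the characterization in \cite[\S2]{B} reads as follows.

\begin{lem}\label{weil}
A smooth projective variety $X$ is $\rho$-maximal if and only if $J^\sigma=J$ on $H^2(X,\C)$ for all $\sigma\in\Aut(\C)$.\qed
\end{lem}

Now let $V=H^1(A,\Q)$, where $A$ is an abelian variety of dimension $q>0$. The \emph{Hodge group} $\Hg$ is the smallest algebraic subgroup of $\mathrm{GL}(V)$, defined over $\Q$, whose real points contain the circle
\[U=\{a+bJ\mid a,b\in\R,\ a^2+b^2=1\}.\]
It is connected and reductive. Its commutant is $\End(A)\otimes\Q$, and its invariants in $\wedge^2V$ are the Hodge classes. As an algebraic group, $\Hg_\C$ is generated by the tori $\{a+bJ^\sigma\mid a^2+b^2=1\}$, because the group they generate is stable under $\Aut(\C)$.

\begin{lem}\label{circle}
The following conditions are equivalent:

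{\rm(i)} $A$ is isogenous to $E^q$, where $E$ is a CM elliptic curve;

{\rm(ii)} $J^\sigma=\pm J$ for each $\sigma\in\Aut(\C)$;

{\rm(iii)} $\Hg(\R)=U$.
\end{lem}
\begin{proof}
For a CM elliptic curve, $J$ is a real multiple of a rational endomorphism, and $(J^\sigma)^2=-1$. Hence (i) implies (ii). By the description of $\Hg_\C$, (ii) implies (iii). Under (iii), $\End(A)\otimes\R$ is the commutant of $J$, so $\End(A)$ has rank $2q^2$. This gives (i) by \cite[\S3]{B}.
\end{proof}

\section{The Albanese variety}

\begin{prop}\label{alb}
Let $X$ be a $\rho$-maximal variety whose image in $\mathrm{Alb}(X)$ has dimension $\geq2$. Then $\mathrm{Alb}(X)$ is isogenous to a power of a CM elliptic curve.
\end{prop}
\begin{proof}
For nonzero holomorphic $1$-forms $\alpha,\beta$ on $X$, write $\alpha\sim\beta$ if $\alpha\wedge\beta=0$. This is an equivalence relation, and by hypothesis it has at least two classes. If $\alpha\not\sim\beta$, the cohomology classes of $\alpha\wedge\beta$ and $\alpha\wedge\bar\beta$ are both nonzero, because
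\[\int_X\alpha\wedge\beta\wedge\bar\alpha\wedge\bar\beta\wedge\kappa^{\dim X-2}\neq0\]
for a K\"ahler form $\kappa$.

Let $\Hg$ be the Hodge group of $H^1(X,\Q)$. It acts on the image $I$ of $\wedge^2H^1(X,\Q)$ in $H^2(X,\Q)$. Since $X$ is $\rho$-maximal, $I^{1,1}$ is spanned by Hodge classes. So $\Hg$ fixes the class of $\alpha\wedge\bar\beta$ for all $\alpha,\beta\in H^{1,0}$.

Under $U$ the Lie algebra of $\Hg_\C$ decomposes as $\mathfrak g^{-1,1}\oplus\mathfrak g^{0,0}\oplus\mathfrak g^{1,-1}$. An element $N$ of $\mathfrak g^{-1,1}$ maps $H^{1,0}$ to $H^{0,1}$ and kills $H^{0,1}$. Hence
\[0=N(\alpha\wedge\bar\beta)=N\alpha\wedge\bar\beta\quad\text{in }H^2(X,\C),\qquad\text{for all }\alpha,\beta\in H^{1,0}.\]
If $N\alpha$ were nonzero, its conjugate would be equivalent to every nonzero $\beta$, which is impossible. Thus $\mathfrak g^{-1,1}=0$, and $\mathfrak g^{1,-1}=0$ by conjugation.

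It follows that $\Hg(\R)$ preserves $H^{1,0}$. It acts on this space by unitary transformations, since it preserves a polarization. Let $h\in\Hg(\R)$, and let $(\alpha_j)$ be a basis of $H^{1,0}$ with $h\alpha_j=\lambda_j\alpha_j$. If $\alpha_j\not\sim\alpha_k$, then $h$ fixes the nonzero class $\alpha_j\wedge\bar\alpha_k$, so $\lambda_j=\lambda_k$. The basis meets at least two equivalence classes, hence all the $\lambda_j$ are equal. Thus $h\in U$, and Lemma \ref{circle} applies.
\end{proof}

\begin{cor}
An abelian variety is the Albanese variety of some $\rho$-maximal variety if and only if it is a Jacobian or is itself $\rho$-maximal.
\end{cor}
\begin{proof}
If the Albanese image is a curve, the Albanese variety is its Jacobian. Otherwise we use the Proposition and \cite[\S3]{B}. For the converse, take $C\times\P^1$ or the abelian variety itself.
\end{proof}

\section{Quotients of products of curves}

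Let a finite group $G$ act on two smooth projective curves $C$ and $C'$. Let $S$ be a desingularization of the quotient of $C\times C'$ by the diagonal action. Put $H=H^1(C,\Q)$ and $H'=H^1(C',\Q)$.

We call an irreducible complex representation $\tau$ of $G$ \emph{common} if it occurs in both $H_\C$ and $H'_\C$. Its Galois conjugates are then common too. We denote by
\[W_\tau\subset H^0(C,K_C)\oplus H^0(C',K_{C'})\]
the sum of the isotypic components of types $\tau$ and $\bar\tau$.

\begin{prop}\label{quot}
The following conditions are equivalent:

{\rm(i)} $S$ is $\rho$-maximal;

{\rm(ii)} for each common $\tau$ and each $\sigma\in\Aut(\C)$, we have $J^\sigma=\pm J$ on $W_\tau\oplus\overline{W}_\tau$;

{\rm(iii)} for each common $\tau$ there exist a simple CM abelian variety $A$ and an eigenvector $\eta\in H^0(A,\Omega^1_A)$ of $\End(A)$ such that $W_\tau$ is contained in the span of the forms $u^*\eta$, where $u$ runs over the morphisms $C\to A$ and $C'\to A$.
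\end{prop}
\begin{proof}
The Hodge structure $H^2(S,\Q)$ is the direct sum of $T=(H\otimes H')^G$ and a space of algebraic classes. Put $M_\tau=\Hom_G(\tau,H_\C)$ and $M'_\tau=\Hom_G(\tau,H'_\C)$. The operators $J^\sigma$ act on these spaces, and
\[T_\C=\bigoplus_{\tau\ \mathrm{common}}M_\tau\otimes M'_{\bar\tau}.\]
By Lemma \ref{weil}, (i) means that $J^\sigma\otimes J^\sigma=J\otimes J$ on each summand. Since $J^2=(J^\sigma)^2=-1$, this holds if and only if $J^\sigma=\pm J$ on $M_\tau$ and on $M'_{\bar\tau}$, with the same sign. The intersection forms, which are preserved by $J$ and $J^\sigma$, put these two spaces in duality with $M_{\bar\tau}$ and $M'_\tau$. So the same sign appears on all four spaces. This proves that (i) and (ii) are equivalent.

Assume (ii), and let $\Hg$ be the Hodge group of $V=H\oplus H'$. The tori generating $\Hg_\C$ act on $W_\tau$ by scalars, so $W_\tau$ lies in the eigenspace $V_\lambda\subset V_\C$ of a character $\lambda$ of $\Hg_\C$. The sum of the conjugates of $V_\lambda$ is the complexification of a Hodge substructure $V_1$ of $V$. On $V_1$ the group $\Hg$ acts through a torus, with a single Galois orbit of characters. Hence $V_1$ is a sum of copies of an irreducible Hodge structure $V_0$, in which each of these characters occurs once. We have $V_0=H^1(A,\Q)$ for a simple CM abelian variety $A$.

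Let $\eta$ span the $\lambda$-eigenspace of $V_0\otimes\C$. It is an eigenvector of $\End(A)$, and it has type $(1,0)$ because $W_\tau$ does. Its images under the morphisms $V_0\to H$ and $V_0\to H'$ span $V_\lambda$. Each such morphism is a rational multiple of some $u^*$, so (iii) holds.

Finally assume (iii). The eigenspaces of $\End(A)$ in $H^1(A,\C)$ are lines, so $\eta$ and $\bar\eta$ are eigenvectors of $J^\sigma$. A polarization pairs them nontrivially, so their eigenvalues are $i$ and $-i$ in some order. Thus $J^\sigma=\pm J$ on $\C\eta\oplus\C\bar\eta$, and (ii) follows by pull back.
\end{proof}

The appearance of complex multiplication is in line with Totaro's study of Hodge structures of type $(n,0,n)$ \cite{T}. In practice we use the following consequences.

\begin{cor}\label{test}
$a)$ Suppose that the character field of a common $\tau$ is $\Q$ or an imaginary quadratic field. Let $A_\tau\subset JC\times JC'$ be the corresponding isotypic abelian subvariety. Then condition {\rm(ii)} holds for $\tau$ if and only if $A_\tau$ is isogenous to a power of a CM elliptic curve.

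$b)$ Let $m_\tau$ be the multiplicity of $\tau$ in $H^0(C,K_C)$. If $S$ is $\rho$-maximal, then $|m_\tau-m_{\bar\tau}|$ is constant on each Galois orbit of common representations.
\end{cor}
\begin{proof}
In case $a)$ we have $W_\tau\oplus\overline W_\tau=H^1(A_\tau,\C)$, and we apply Lemma \ref{circle}. For $b)$, the trace of $J$ on $M_\tau$ is $i(m_\tau-m_{\bar\tau})$. Its image under $\sigma$ is the trace of $J^\sigma=\pm J$ on $M_{\sigma(\tau)}$.
\end{proof}

For $G=1$ we recover the criterion of \cite[\S4]{B}. The example of \cite[\S5]{B} is a case of $a)$, with $G=(\Z/2)^2$.

\begin{ex}
The variety $A$ need not be an elliptic curve. Let $C=C'$ be the Fermat curve of degree $n$, and let $h\in G=(\Z/n)^2$ act on $C\times C$ by $(h,h^{-1})$. For common $\tau$ the spaces $M_\tau$ and $M'_{\bar\tau}$ are the same line, so $J^\sigma\otimes J^\sigma=-1$ on $T_\C$ for all $\sigma$. Thus $S$ is $\rho$-maximal for every $n$. These surfaces are birational to the double planes of Persson \cite{P}.
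\end{ex}

\section{Surfaces in $\P^3$}\label{hyp}

Let $f,g$ be binary forms of degree $d$ without multiple roots, and let $S_{f,g}\subset\P^3$ be the smooth surface $f(x,y)=g(z,w)$. For $e$ dividing $d$, we denote by $J_e(f)$ the Jacobian of the curve $u^e=f(x,1)$. We put $\omega=e^{2\pi i/3}$ and $E_\omega=\C/\Z[\omega]$.

\begin{prop}\label{split}
Let $d\geq5$. The surface $S_{f,g}$ is $\rho$-maximal if and only if $d=6$ and the following two conditions hold:

$a)$ $J_3(f)$ and $J_3(g)$ are isogenous to $E_\omega^4$;

$b)$ $J_2(f)$ and $J_2(g)$ are isogenous to the square of the same CM elliptic curve.

\noindent Up to isomorphism there are only finitely many such surfaces.
\end{prop}
\begin{proof}
Let $C$ and $C'$ be the plane curves $u^d=f(x,y)$ and $v^d=g(z,w)$, with $G=\mu_d$ acting on $u$ and $v$. Shioda's map
\[\bigl((x,y,u),(z,w,v)\bigr)\mapsto(xv,yv,zu,wu)\]
identifies $S_{f,g}$ birationally with $(C\times C')/G$, and $\rho$-maximality is a birational invariant \cite[\S2]{B}.

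For $0<k<d$, the character $\zeta\mapsto\zeta^k$ has multiplicity $m_k=d-1-k$ in the holomorphic forms of each curve. So the common characters are the nontrivial ones, and $m_k-m_{d-k}=d-2k$. If $S_{f,g}$ is $\rho$-maximal, Corollary \ref{test}.$b)$ gives $|d-2k|=d-2$ for all $k$ prime to $d$. This forces $d=6$.

For $d=6$ we check the three Galois orbits of characters.

$\bullet$ For $k=1,5$ the multiplicities are $(4,0)$. Then $W_\tau$ is a full eigenspace of $G$, so it is defined over $\Q(\omega)$, and condition (ii) of Proposition \ref{quot} always holds.

$\bullet$ For $k=2,4$ the variety $A_\tau$ is isogenous to $J_3(f)\times J_3(g)$. The multiplicities are $(3,1)$, so the trace of a generator of $G$ on $W_\tau$ generates $\Q(\omega)$. If $A_\tau$ is isogenous to a power of a CM elliptic curve, this trace lies in the CM field. So Corollary \ref{test}.$a)$ gives condition $a)$.

$\bullet$ For $k=3$ the variety $A_\tau$ is isogenous to $J_2(f)\times J_2(g)$, and we get condition $b)$.

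When these conditions hold, $C$ and $C'$ are superelliptic curves of genus $10$ with CM Jacobians. In each genus $\geq8$ there are only finitely many such curves \cite[Theorem 1.1]{CLZ}. Each has finitely many automorphisms, hence comes from finitely many forms up to $\mathrm{GL}_2(\C)$.
\end{proof}

\begin{cor}
The smooth sextic surface $xy(x^4-y^4)=zw(z^4-w^4)$ is $\rho$-maximal, and is not isomorphic to the Fermat sextic.
\end{cor}
\begin{proof}
Let $f=xy(x^4-y^4)$. By \cite[\S4]{B}, $J_3(f)$ is isogenous to $E_\omega^4$, and $J_2(f)$ to the square of $\C/\Z[\sqrt{-2}]$. So the surface is $\rho$-maximal. Its transcendental cohomology has a summand of rank $2$ with CM by $\Q(\sqrt{-2})$. On the other hand, that of the Fermat sextic embeds in a sum of copies of $H^1(E_\omega,\Q)^{\otimes2}$, again by \cite[\S4]{B}.
\end{proof}

\begin{rem}
Condition $a)$ alone holds for a dense set of sextic forms, by a standard argument. The line spanned by $dx/u$ in its $4$-dimensional eigenspace defines a period map to the $3$-ball, which is a local isomorphism on the moduli of six points \cite{DM}. When this line is defined over $\Q(\omega)$, so is $H^{1,0}$, and Lemma \ref{circle} applies. In particular $C\times C$ is $\rho$-maximal for infinitely many curves $C$ of genus $4$.
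\end{rem}

\section{Simply connected surfaces with no $\rho$-maximal deformation}

\begin{prop}\label{rigid}
There is a sequence of simply connected minimal surfaces of general type $S$, with $h^{1,1}(S)\to\infty$, such that:

$a)$ every surface deformation equivalent to $S$ is isomorphic to $S$;

$b)$ $\rho(S)=O\bigl(h^{1,1}(S)^{2/3}\bigr)$.
\end{prop}

The surfaces are resolutions of nodal quotients $(C\times C')/G$. The idea of proving rigidity by showing that the nodes of such a quotient cannot be smoothed is due to Bauer and Pignatelli \cite{BP}. We will check their criterion by means of a lower bound on the gonality.

\subsection{The construction}
We use two known results.

$\bullet$ There is a set $\mathcal P$ of primes, of density $1$, such that the Cayley graphs of the groups $\mathrm{SL}_2(\F_p)$, for $p\in\mathcal P$ and for all generating pairs, form a family of expanders \cite{BG}.

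$\bullet$ Consider a family of connected finite \'etale coverings of a fixed smooth curve. If their Cayley--Schreier graphs, for fixed generators of the fundamental group, form a family of expanders, then their gonality is at least a positive constant times their degree \cite{EHK}.

A generating pair of $\mathrm{PSL}_2(\F_p)$ lifts to one of $\mathrm{SL}_2(\F_p)$. Hence there is a constant $\gamma>0$ with the following property.
\begin{equation}\label{gon}
\parbox{0.85\textwidth}{For $p\in\mathcal P$, every connected Galois covering of $\P^1$ with group $G=\mathrm{PSL}_2(\F_p)$, branched at three points, has gonality at least $\gamma|G|$.}
\end{equation}
Fix two distinct primes $b,c>\max(5,2/\gamma)$. By Dirichlet's theorem, there are infinitely many $p\in\mathcal P$ with
\[p\equiv1\pmod{4b},\qquad p\equiv-1\pmod c.\]
We take such a $p$, large enough that $p+1<\gamma|G|$.

Choose $\beta\in\F_p^*$ of order $b$, and consider the matrices
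\[x=\begin{pmatrix}a&1\\-1-a^2&-a\end{pmatrix},\qquad y=\begin{pmatrix}\beta&0\\0&\beta^{-1}\end{pmatrix}.\]
The trace of $xy$ is $a(\beta-\beta^{-1})$, so we can choose $a\in\F_p$ such that $xy$ has order $c$. The images of $x,y,xy$ in $G$ have orders $2,b,c$. By Dickson's list no proper subgroup of $G$ has order divisible by $bc$, so they generate $G$.

We obtain a $G$-covering $C\to\P^1$ with three branch points, of indices $(2,b,c)$. Let $C'$ be the modular curve $X(p)$, a $G$-covering of $\P^1$ with indices $(2,3,p)$. Put
\[Y=C\times C',\qquad X=Y/G,\]
and let $S$ be the minimal resolution of $X$.

A nontrivial stabilizer of a point of $Y$ has order $2$, and acts locally by $(z,z')\mapsto(-z,-z')$. So $X$ has only nodes, $K_X$ is ample, and $S$ is minimal of general type.

The involutions of $G$ are all conjugate, with centralizer of order $p-1$. So each of them has $(p-1)/2$ fixed points on $C$, and as many on $C'$. It follows that $X$ has $(p-1)/2$ nodes.

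\subsection{The fundamental group}

\begin{lem}
The surface $S$ is simply connected.
\end{lem}
\begin{proof}
Let $\Delta$ and $\Delta'$ be the triangle groups of types $(2,b,c)$ and $(2,3,p)$, and let $\Pi,\Pi'$ be the kernels of their maps onto $G$. Both triangle groups are perfect and generated by involutions, since in each case the three indices are pairwise coprime.

The surface $X$ is the quotient of the bidisc by $\Gamma=\Delta\times_G\Delta'$. By Armstrong's theorem \cite{A}, we have $\pi_1(S)=\pi_1(X)=\Gamma/N$, where $N$ is the normal subgroup generated by the elements with a fixed point.

Let $N_1=\{k\in\Pi\mid(k,1)\in N\}$, a normal subgroup of $\Delta$. For each involution $t\in\Delta$ there is an involution $t'\in\Delta'$ with the same image in $G$, and then $(t,t')\in N$. Taking its commutator with $(k,1)$ shows that $[t,k]\in N_1$ for all $k\in\Pi$. Therefore $\Delta/N_1$ is a perfect central extension of $G$, that is, either $G$ or $\mathrm{SL}_2(\F_p)$. It contains a noncentral involution, so it is $G$.

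Thus $N$ contains $\Pi\times1$, and likewise $1\times\Pi'$. The image of $N$ in the simple group $\Gamma/(\Pi\times\Pi')=G$ is nontrivial, so $N=\Gamma$.
\end{proof}

\subsection{Rigidity}
For a node $\nu$ of $X$, choose a point of $Y$ above it, and local coordinates $z,z'$ as above. Define a linear form $\alpha_\nu$ on $H^0(Y,\Omega^1_Y\otimes K_Y)^G$ by
\[\alpha_\nu\bigl((f_1\,dz+f_2\,dz')\otimes(dz\wedge dz')\bigr)=\Bigl(\frac{\partial f_2}{\partial z}-\frac{\partial f_1}{\partial z'}\Bigr)(0,0).\]
By Serre duality this is the obstruction in $H^2(X,T_X)$ to smoothing $\nu$ to first order. The criterion of \cite[\S1]{BP} states that \emph{if $H^1(X,T_X)=0$ and the $\alpha_\nu$ are linearly independent, all small deformations of $S$ are isomorphic to $S$}. In that case $S$ is an isolated point, hence a connected component, of the moduli space of surfaces of general type. This gives assertion $a)$.

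The space $H^1(X,T_X)=H^1(C,T_C)^G\oplus H^1(C',T_{C'})^G$ vanishes, because both coverings of $\P^1$ have three branch points. It remains to prove the following.

\begin{lem}
The linear forms $\alpha_\nu$ are linearly independent.
\end{lem}
\begin{proof}
Let $D_2,D_b,D_c$ be the three reduced ramified fibres of $C\to\P^1$. For $P\in D_2$, let $s_P\in G$ be the involution fixing $P$. Let $e_P\in H^0(C,2K_C)^*$ be the evaluation at $P$ in a local coordinate.

The Hurwitz formula gives $K_C\sim D_2-D_b-D_c$. So the space of linear relations among the $e_P$ has dimension
\[h^1(2K_C-D_2)=h^0(D_b+D_c).\]
The divisor $D_b+D_c$ has degree $|G|(1/b+1/c)<\gamma|G|$, so this dimension is $1$ by (\ref{gon}). Write the relation as $\sum r_Pe_P=0$. Its support is stable under $G$, which is transitive on $D_2$. Hence all the $r_P$ are nonzero.

Let $s\in G$ be an involution, and $F_s\subset C'$ its set of fixed points. For $P'\in F_s$, define $\partial_{P'}\in H^0(C',K_{C'})^*$ by
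\[\partial_{P'}\bigl(h(z')\,dz'\bigr)=\frac{dh}{dz'}(0),\]
where $z'$ is a coordinate at $P'$ with $s^*z'=-z'$. This linear form is invariant under $s$. The divisor $2F_s$ has degree $p-1<\gamma|G|$, so $h^0(2F_s)=1$ by (\ref{gon}). By Riemann--Roch it imposes independent conditions on $H^0(C',K_{C'})$. In particular the $\partial_{P'}$, for $P'\in F_s$, are linearly independent.

Now suppose that $\sum c_\nu\alpha_\nu=0$. Compose this relation with the averaging operator of $G$, and restrict it to the summand $H^0(C,2K_C)\otimes H^0(C',K_{C'})$ of $H^0(Y,\Omega^1_Y\otimes K_Y)$. We get
\[\sum_{P\in D_2}e_P\otimes w_P=0,\qquad\text{with}\quad w_P=\sum_{P'\in F_{s_P}}c_{P,P'}\,\partial_{P'}.\]
Here $c_{P,P'}$ is $c_\nu$ times a nonzero constant, where $\nu$ is the image of $(P,P')$ in $X$. No cancellation occurs in the averaging, because $e_P\otimes\partial_{P'}$ is invariant under the stabilizer of $(P,P')$.

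Since the $e_P$ satisfy only one relation, there is $w\in H^0(C',K_{C'})^*$ with $w_P=r_Pw$ for all $P$. Then $w$ is invariant under every $s_P$, hence under $G$. But $C'/G=\P^1$, so $w=0$. Therefore all the $c_{P,P'}$ vanish, and so do the $c_\nu$.
\end{proof}

\subsection{The Picard number}
We have $K_S^2=2e(Y)/|G|$ and $e(S)\geq e(Y)/|G|$, where $e$ is the Euler number. As $S$ is regular, Noether's formula gives
\[h^{1,1}(S)=\frac{5e(S)-K_S^2}{6}\geq\frac{e(Y)}{2|G|}=\frac{|G|}{2}\Bigl(\frac12-\frac1b-\frac1c\Bigr)\Bigl(\frac16-\frac1p\Bigr).\]
This is at least a positive constant times $p^3$. So the next lemma gives assertion $b)$, and completes the proof of Proposition \ref{rigid}.

\begin{lem}
We have $\rho(S)\leq 2+\frac12(p-1)+8p(p+1)$.
\end{lem}
\begin{proof}
The Picard number is $2+\frac12(p-1)+\rk\Hom_G(JC,JC')$. Let $\Hg$ be the Hodge group of $JC\times JC'$. We first show that each irreducible representation of $\Hg_\C$ occurs at most $4(p-1)$ times in $H^1(C',\C)$.

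The group $\Gamma(p)$ is conjugate to $\Gamma_0(p^2)\cap\Gamma_1(p)$. So $H^1(C',\C)$ is a sum of $2$-dimensional $\Hg_\C$-modules $V_f$, where $f$ runs over the newforms of weight $2$, level $p$ or $p^2$, and character of conductor dividing $p$. Each $f$ appears at most twice. None of them has complex multiplication: since $p\equiv1\pmod4$, no imaginary quadratic field is unramified outside $p$. By \cite{R}, their $p$-adic Galois representations remain absolutely irreducible on every open subgroup.

Suppose that $V_f$ and $V_{f'}$ have a common constituent. Then some element of $\End(JC')\otimes\overline\Q$ induces a nonzero map from one to the other. The endomorphisms of $JC'$ are defined over a number field, so the two Galois representations are isomorphic on an open subgroup. By Schur's lemma $f'$ is the twist of $f$ by a Dirichlet character $\chi$.

This character is unramified outside $p$, and $\chi^2$ has conductor dividing $p$. As $p$ is odd, $\chi$ has conductor dividing $p$. So for a given $f$ there are at most $p-1$ forms $f'$, which proves the claim.

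For an irreducible $\Hg_\C$-module $V$, let $L_V$ and $L'_V$ be its multiplicity spaces in $H^1(C,\C)$ and $H^1(C',\C)$. These are representations of $G$ without invariants. Every nontrivial irreducible representation of $G$ has dimension at least $(p-1)/2$. Since $\sum_V\dim L_V\leq 2g(C)\leq|G|$, we get
\[\rk\Hom_G(JC,JC')=\sum_V\dim\Hom_G(L'_V,L_V)\leq\frac{4}{(p-1)^2}\cdot4(p-1)\cdot|G|=8p(p+1).\qedhere\]
\end{proof}

\begin{thebibliography}{EHK}

\bibitem[A]{A} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}. Proc. Cambridge Philos. Soc. \textbf{64} (1968).

\bibitem[AS]{AS} D. Arapura, P. Solapurkar, \emph{A new class of surfaces with maximal Picard number}. arXiv:1406.2143.

\bibitem[B]{B} A. Beauville, \emph{Some surfaces with maximal Picard number}. arXiv:1310.3402.

\bibitem[BC]{BC} I. Bauer, F. Catanese, \emph{On rigid compact complex surfaces and manifolds}. Adv. Math. \textbf{333} (2018).

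\bibitem[BG]{BG} E. Breuillard, A. Gamburd, \emph{Strong uniform expansion in $\mathrm{SL}(2,p)$}. Geom. Funct. Anal. \textbf{20} (2010).

\bibitem[BL]{BL} N. Bin, V. Lorenzo, \emph{Surfaces of general type with maximal Picard number near the Noether line}. arXiv:2306.15241.

\bibitem[BP]{BP} I. Bauer, R. Pignatelli, \emph{Rigid but not infinitesimally rigid compact complex manifolds}. Duke Math. J. \textbf{170} (2021).

\bibitem[CLZ]{CLZ} K. Chen, X. Lu, K. Zuo, \emph{Finiteness of hyperelliptic and superelliptic curves with CM Jacobians}. arXiv:1611.08477.

\bibitem[CO]{CO} \emph{On the Coleman--Oort conjecture}. Preprint, arXiv:2612.29287.

\bibitem[DM]{DM} P. Deligne, G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}. Publ. Math. IH\'ES \textbf{63} (1986).

\bibitem[EHK]{EHK} J. Ellenberg, C. Hall, E. Kowalski, \emph{Expander graphs, gonality, and variation of Galois representations}. Duke Math. J. \textbf{161} (2012).

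\bibitem[P]{P} U. Persson, \emph{Horikawa surfaces with maximal Picard numbers}. Math. Ann. \textbf{259} (1982).

\bibitem[R]{R} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}. Modular functions of one variable V, Lecture Notes in Math. \textbf{601}, Springer (1977).

\bibitem[T]{T} B. Totaro, \emph{Hodge structures of type $(n,0,\ldots,0,n)$}. Int. Math. Res. Not. (2015).

\bibitem[YZ]{YZ} X. Yu, Z. Zhu, \emph{A smooth quintic surface with 85 lines and Picard number 43}. arXiv:2609.26862.

\end{thebibliography}
\end{document}
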